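# Collapse models: from no-signalling to the form of the collapse operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The usual no-signalling argument shows that a continuous Markovian modification of the Schrödinger equation must be a collapse equation, but it leaves the collapse operators arbitrary. We determine them for identical particles whose number is conserved. We require that removing particles from one region does not change the statistics in another, to first order in time. This holds if and only if the averaged dynamics has the form of a classical one-body noise. The noise has a Gaussian part with local Hermitian operators, and a Poisson part made of position-dependent phases or spin rotations. No symmetry is assumed, and bosons, fermions, spin and unbounded operators are allowed. It follows that bounded collapse operators act in the position basis, and that their amplification is at most quadratic. It also follows that the noise cannot cool, so every dissipative model of this type signals.

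## 1. Introduction

The Schrödinger equation is linear, so it carries superpositions from atoms to the instruments that observe them. Instruments, however, show definite results [1]. Collapse models, such as the Ghirardi–Rimini–Weber (GRW) and Continuous Spontaneous Localization (CSL) models [2–4], resolve the conflict by changing the equation. How much freedom is there in making this change?

Part of the answer is known. Gisin [5] showed that the averaged evolution must be linear in the density matrix, since otherwise entanglement could be used to signal. For continuous Markovian evolutions with a completely positive average, this leads to the collapse equation [6,7]. The review by Bassi and Ulbricht [8] rests on this result. The collapse operators remain free, and both the position basis and the amplification mechanism are obtained by choosing them.

Symmetry narrows the choice. Holevo described covariant semigroups [9]. Nimmrichter and Hornberger obtained a family of many-particle modifications from Galilean invariance and consistency requirements, including exchange symmetry and insensitivity to an added uncorrelated system [10]. Donadi, Ferialdi and Bassi showed that translation-covariant collapse is diffusive [11]. Diffusion can be balanced by friction, and dissipative models with a finite asymptotic energy have been built [12,13], although translation-invariant friction cannot thermalize exactly [14]. Other models use nonlinear functions of the density [15,16].

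A separate line of work studies operations that do not signal between two systems [17]. Hasenöhrl and Caro found the normal form of bounded generators with one-way no-signalling [18]. Oppenheim and Reznik discussed causal Lindblad equations built from local fields [19]. In quantum field theory, the class of causal channels is known to be very large [20].

Here we impose no-signalling between all pairs of spatial regions, for any number of identical particles, and find all the solutions. To our knowledge this classification is new, as is the resulting incompatibility between no-signalling and dissipation.

## 2. How far the Schrödinger equation can be modified

With $\hbar=1$ and $\ell_k=\mathrm{Re}\langle\psi,L_k\psi\rangle$, the collapse equation of [8] reads

$$
d\psi=\Big[-iH\,dt+\sum_k(L_k-\ell_k)\,dW_k-\tfrac12\sum_k(L_k^\dagger L_k-2\ell_kL_k+\ell_k^2)\,dt\Big]\psi .\tag{1}
$$

We allow infinitely many $L_k$. All predictions follow from the averaged equation $\dot\rho=\mathcal L\rho$, where $K=-iH-\frac12\sum_kL_k^\dagger L_k$ and

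$$
\mathcal L(|\psi\rangle\langle\psi'|)=|K\psi\rangle\langle\psi'|+|\psi\rangle\langle K\psi'|+\sum_k|L_k\psi\rangle\langle L_k\psi'| .\tag{2}
$$

Consider one species of bosons or fermions, with $\mathcal H_1=L^2(\mathbb R^3;\mathbb C^s)$ and $N$-particle spaces $\mathcal H_N$. Let $\mathcal D_1$ be the smooth wave functions of compact support. Let $\mathcal D_N$ be the span of the symmetrized or antisymmetrized products $f_1\cdots f_N$ of such functions with disjoint supports. It is dense in $\mathcal H_N$. We make two standing assumptions.

**(a)** For each $N$, the operators $K$ and $L_k$ map $\mathcal D_N$ into $\mathcal H_N$, and $\sum_k\|L_k\psi\|^2=-2\,\mathrm{Re}\langle\psi,K\psi\rangle$. The vacuum is stationary.

**(b)** The one-particle adjoints are defined on $\mathcal D_1$, and $\sum_k\|L_k^\dagger f\|^2<\infty$.

The first expresses conservation of probability, particle number and statistics. The second is a regularity condition. No relation between different values of $N$ is assumed.

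A *region* is an open set $O$ whose boundary has measure zero, and $O'$ is the interior of its complement. Bob works in $O$ and Alice in $O'$. If $\psi$ is supported in $O$ and $\chi$ in $O'$, we write $\psi\chi$ for the joint state. We call $\mathcal L$ **non-signalling** if

$$
\mathrm{Tr}\big[B\,\mathcal L(|\psi\chi\rangle\langle\psi'\chi'|)\big]=\langle\chi',\chi\rangle\,\mathrm{Tr}\big[B\,\mathcal L(|\psi\rangle\langle\psi'|)\big].\tag{3}
$$

This is required for every region $O$ and every bounded number-conserving operator $B$ of that region. The vectors $\psi,\psi'$ (in $O$) and $\chi,\chi'$ (in $O'$) belong to the domains above, and $\psi\chi$ and $\psi'\chi'$ have the same total particle number. The right side is zero when $\chi$ and $\chi'$ have different particle numbers.

Equation (3) says that Alice cannot change the initial rate of variation of $\langle B\rangle$ by removing her particles. Any finite limit on the speed of influences implies it. The free Schrödinger equation also satisfies it, although its wave packets spread instantly.

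A one-particle operator is *local* if it does not enlarge supports. A form is local if it vanishes on pairs with disjoint supports. We write $\hat a=\sum_i a^{(i)}$ for the sum of $a$ over all particles.

**Theorem.** *Under (a) and (b), $\mathcal L$ is non-signalling if and only if, for every $N$,*

$$
\mathcal L\rho=-i[\hat h,\rho]-\frac12\sum_j[\hat a_j,[\hat a_j,\rho]]+\int d\nu(\omega)\Big(G_\omega\rho\,G_\omega^\dagger-\rho-[\hat q_\omega,\rho]\Big).\tag{4}
$$

*Here $G_\omega=u_\omega^{\otimes N}$ and $q_\omega=(u_\omega-u_\omega^\dagger)/2$, and the following objects do not depend on $N$:*

- *a local symmetric form $h$ on $\mathcal D_1$;*
- *local symmetric operators $a_j$ with $\sum_j\|a_jf\|^2<\infty$ for $f\in\mathcal D_1$;*
- *a $\sigma$-finite measure $\nu$ and measurable unitary $s\times s$ matrices $u_\omega(\mathbf x)$, acting by multiplication, with $\int d\nu\,\|(u_\omega-1)f\|^2<\infty$ for $f\in\mathcal D_1$.*

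*Equation (4) is an equality of matrix elements between vectors of $\mathcal D_N$, for finite-rank $\rho$ built from such vectors.*

The second term describes white-noise external fields. The third describes random kicks, with $\hat q_\omega$ compensating a possible accumulation of small ones. This is the form that Kümmerer and Maassen identified with classical noise [21]. The wave function can still collapse, since (4) is the average of (1) with the $\hat a_j$ and the $G_\omega-1$ as collapse operators.

The Hamiltonian in (2) is arbitrary. Hence, if the collapse terms are not of the form (4), no added interaction can cancel the signal that they produce.

## 3. The derivation

Condition (3) forces a distant particle to act on the noise by an isometry, as in the bipartite results [17,18]. For identical particles these isometries commute, and this makes the noise classical. The subsequent split into Gaussian and Poisson parts follows the pattern of Lévy–Khintchine theory [22]. A classical analogue is the relation between consistent $N$-point motions and stochastic flows [23].

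### 3.1 Locality

Collect the collapse operators in one map $L\psi=\sum_kL_k\psi\otimes e_k$, where the $e_k$ are an orthonormal basis of a *noise space*, one for each $N$. An isometry of this space leaves $\mathcal L$ unchanged. So does the *shift*

$$
L\psi\to L\psi+\psi\otimes b,\qquad K\to K-\langle b|L-\tfrac12\|b\|^2 .
$$

The bound in (b) survives isometries, shifts and projections of the noise space.

Let $\psi\in\mathcal D_n$ be supported in $O$. Apply (3) to the initially empty region $O'$, with $B$ the projector on its non-empty states. This gives $BL\psi=0$, so $L\psi$ is supported in $O$.

Next let $B$ project on the states with a number of particles in $O$ different from $n$. Then (3) gives $\|BL(\psi\chi)\|^2=\|\chi\|^2\|BL\psi\|^2=0$.

Finally, let $\psi'$ have $n'\ne n$ particles, and let $B$ project on the number $n'$. The only surviving term of (3) is $\langle\psi'\chi',K(\psi\chi)\rangle$, which must vanish.

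Thus $K$ and $L$ are *local*: they send $f_1\cdots f_N$ to a vector with exactly one particle in each support. In particular, if a smooth function $\theta$ equals one on an open set $V$, replacing every $f_i$ by $\theta f_i$ does not change $L(f_1\cdots f_N)$ on $V^N$.

Below, $\langle\phi|$ also denotes the partial scalar product over Bob's particles.

**Lemma 1.** *Let $R$ be local on $\mathcal D_N$. Suppose that $\langle f'|R(f\chi)=0$ whenever $f'\perp f$ are supported in a region $O$ and $\chi\in\mathcal D_{N-1}$ is supported in $O'$. Then $R$ is a multiple of the identity.*

*Proof.* Applying the hypothesis to each factor shows that every product is an eigenvector. By linearity, the eigenvalue is unchanged when one factor is replaced by another whose support avoids the remaining ones. Any two products are connected by finitely many such replacements. ∎

**Lemma 2.** *Let $P_j,Q_j$ be local one-particle operators, square summable on each vector of $\mathcal D_1$. Suppose that*

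$$
\sum_j\langle f',P_jf\rangle\langle g',Q_jg\rangle=0
$$

*whenever $f'\perp f$ are supported in a region $O$ and $g'\perp g$ in $O'$. Then the same holds for all $f'\perp f$ and $g'\perp g$, whatever their supports.*

*Proof.* Put $f\wedge w=f\otimes w-w\otimes f$. For given $f,g$, the identity is equivalent to

$$
\sum_j(f\wedge P_jf)\otimes(g\wedge Q_jg)=0 .
$$

The left side is a square-integrable function of four points. Near a quadruple of distinct points, cut $f$ off around the first two and $g$ around the last two. By locality the function is unchanged there, and by hypothesis it vanishes. Countably many such neighbourhoods cover almost all quadruples. ∎

Both proofs also apply to operators that depend on a parameter $\omega$, with each identity holding for almost every $\omega$.

### 3.2 The effect of a distant particle

For $\psi\in\mathcal D_n$ and $\phi\in\mathcal H_n$ with $\phi\perp\psi$, define the noise vector

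$$
\xi(\phi,\psi)=\langle\phi|L\psi .
$$

Let $\mathcal E$ be the closed span of these vectors in the orthogonal sum of the noise spaces with $n\ge1$. Let $\mathcal E(O)$ be the closed span of those with $\phi,\psi$ supported in $O$. The component of $L$ orthogonal to $\mathcal E$ has every vector of $\mathcal D_n$ as an eigenvector. It is therefore constant on $\mathcal D_n$, and we remove it by a shift.

We need the following **density property**: for any finite set $F\subset\mathbb R^3$, the vectors $\xi(\phi,\psi)$ with $\phi,\psi$ vanishing near $F$ span a dense subspace of $\mathcal E$.

To prove it, take open sets $V_k$ increasing to $\mathbb R^3\setminus F$, and smooth functions $\theta_k$ equal to one on $V_k$ and to zero near $F$. Let $\Pi_k$ project on the states with all particles in $V_k$. Set

$$
\psi_k=\theta_k^{\otimes n}\psi,\qquad \phi_k=\Pi_k(\phi-c_k\psi),\qquad c_k=\frac{\langle\psi,\Pi_k\phi\rangle}{\|\Pi_k\psi\|^2}\to0 .
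$$

Then $\phi_k\perp\psi_k$, and locality gives $\xi(\phi_k,\psi_k)=\langle\phi_k|L\psi\to\xi(\phi,\psi)$.

Now use (3) with $B=|\phi'\rangle\langle\phi|$, where $\phi\perp\psi$ and $\phi'\perp\psi'$, and give Alice one particle. The terms containing $K$ vanish, leaving

$$
\Big\langle\,\langle\phi'|L(\psi'g'),\ \langle\phi|L(\psi g)\Big\rangle=\langle g',g\rangle\,\big\langle\xi(\phi',\psi'),\xi(\phi,\psi)\big\rangle .\tag{5}
$$

Hence $g\otimes\xi(\phi,\psi)\mapsto\langle\phi|L(\psi g)$ extends to an isometry from $\mathcal H_1(O')\otimes\mathcal E(O)$ into $\mathcal H_1(O')\otimes\mathcal E$. By locality it commutes with multiplication by indicator functions. It is therefore given by isometries

$$
U_O(\mathbf z):\mathbb C^s\otimes\mathcal E(O)\to\mathbb C^s\otimes\mathcal E
$$

for almost every $\mathbf z\in O'$.

These are compatible when $O$ is enlarged. Take for $O$ the complements of rational cubes shrinking to $\mathbf z$. By the density property, the $U_O(\mathbf z)$ combine into one isometry $U(\mathbf z)$ of $\mathbb C^s\otimes\mathcal E$, measurable in $\mathbf z$. Its entries $U_{\alpha\beta}(\mathbf z)$ are operators on $\mathcal E$, and

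$$
\xi(\phi g',\psi g)=U(g',g)\,\xi(\phi,\psi),\qquad U(g',g)=\sum_{\alpha,\beta}\int d^3z\ \overline{g'_\alpha(\mathbf z)}\,U_{\alpha\beta}(\mathbf z)\,g_\beta(\mathbf z),\tag{6}
$$

whenever $\phi,\psi$ are supported in $O$ and $g,g'$ in $O'$.

### 3.3 The noise is classical

Add two particles in disjoint cubes outside $O$. Applying (6) twice gives

$$
\xi(\phi g_1'g_2',\psi g_1g_2)=U(g_2',g_2)\,U(g_1',g_1)\,\xi(\phi,\psi).
$$

Exchanging the two particles multiplies both arguments on the left by the same sign. The two operators on the right therefore commute on $\mathcal E(O)$. Shrinking the cubes and using the density property, we get

$$
[U_{\alpha\beta}(\mathbf z),U_{\gamma\delta}(\mathbf z')]=0\quad\text{for almost all }(\mathbf z,\mathbf z').\tag{7}
$$

All spatial averages of the entries then commute. Outside a null set, each entry is a strong limit of its averages, by Lebesgue differentiation. So (7) holds for all $\mathbf z,\mathbf z'$ outside that set, including $\mathbf z=\mathbf z'$.

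We also need the adjoints to commute. The determinant $\det U(\mathbf z)$ is an isometry of $\mathcal E$, because it is the action of $U(\mathbf z)$, applied to each of $s$ copies of $\mathbb C^s$, on their antisymmetric vector.

Commuting isometries extend to commuting unitaries [24], as follows. For $J,J'$ in the semigroup generated by the determinants, introduce formal vectors $J^{-1}\xi$ with

$$
\langle J^{-1}\xi,J'^{-1}\xi'\rangle=\langle J'\xi,J\xi'\rangle ,
$$

and complete. The new space is separable, since $\|J^{-1}\xi-J'^{-1}\xi\|=\|J'\xi-J\xi\|$. Extend the entries by $U_{\alpha\beta}J^{-1}\xi=J^{-1}U_{\alpha\beta}\xi$. They still commute, and $U(\mathbf z)$ is still an isometry.

Its determinant is now invertible, so by Cramer's rule $U(\mathbf z)$ is unitary. The same rule expresses the entries of $U(\mathbf z)^\dagger=U(\mathbf z)^{-1}$ through cofactors and the inverse determinant. The entries thus form a commuting family of normal operators.

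By the spectral theorem, the enlarged space is some $L^2(\Omega,\mu)$, and $U(\mathbf z)$ is multiplication by unitary matrices $u_\omega(\mathbf z)$. We can choose these jointly measurable. The index $k$ in (2) is replaced by $\omega$, and iterating (6) gives

$$
\langle\phi|L_\omega(\psi\chi)=\langle\phi,L_\omega\psi\rangle\,G_\omega\chi\qquad(\phi\perp\psi).\tag{8}
$$

### 3.4 The collapse operators

We may multiply $u_\omega$ by a phase $e^{i\vartheta(\omega)}$, and $L_\omega$ on $\mathcal D_n$ by $e^{in\vartheta(\omega)}$. This changes neither $\mathcal L$ nor (8). Fix a unit vector $f_0\in\mathcal D_1$, and choose the phase so that

$$
t_\omega=\langle f_0,u_\omega f_0\rangle\ge0 .
$$

Let $\Omega_G$ be the set where $u_\omega=1$, and $\Omega_P$ its complement. On $\Omega_P$, $u_\omega$ is not a multiple of the identity.

On $\Omega_G$, define $v_\omega f=L_\omega f-\langle f_0,L_\omega f_0\rangle f$ for $f\in\mathcal D_1$. By (8), Lemma 1 applies to $L_\omega-\hat v_\omega$, which is therefore a constant on each $\mathcal D_N$. The constant is square integrable in $\omega$, and a shift removes it.

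On $\Omega_P$, compute $\langle f'g',L_\omega(fg)\rangle$ from (8) in the two possible ways:

$$
\langle f',L_\omega f\rangle\langle g',u_\omega g\rangle=\langle f',u_\omega f\rangle\langle g',L_\omega g\rangle\qquad(f'\perp f,\ g'\perp g).\tag{9}
$$

By Lemma 2, this holds for arbitrary supports. A fixed countable family of pairs $g'\perp g$ contains, for each $\omega\in\Omega_P$, a pair with $\langle g',u_\omega g\rangle\ne0$. Dividing by this number, we find a measurable $c_\omega$ such that

$$
\langle f',(L_\omega-c_\omega u_\omega)f\rangle=0\qquad\text{for all } f'\perp f .
$$

Together with (8) and Lemma 1, this gives

$$
L_\omega=c_\omega(G_\omega-1)+b_N(\omega)\quad\text{on }\mathcal D_N .
$$

It remains to check that $b_N$ is square integrable. Let $P^\perp$ project orthogonally to $f_0$. Then

$$
|c_\omega|^2\|(u_\omega-1)f_0\|^2=2|c_\omega|^2(1-t_\omega)\le2|c_\omega|^2(1-t_\omega^2)=2\|P^\perp L_\omega f_0\|^2 .
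$$

The right side is integrable, so $b_1\in L^2$. Consequently $c_\omega(u_\omega-1)f$ is square integrable for every $f\in\mathcal D_1$. For unit vectors with disjoint supports,

$$
\|(G_\omega-1)f_1\cdots f_N\|\le\sum_i\|(u_\omega-1)f_i\| ,
$$

so $b_N\in L^2$ as well. We remove it by a shift.

Put $d\nu=|c_\omega|^2d\mu$ on $\Omega_P$, and expand in an orthonormal basis on $\Omega_G$. The collapse operators have become

$$
\hat v_j\quad(j=1,2,\dots)\qquad\text{and}\qquad G_\omega-1\quad\text{with weight }d\nu .\tag{10}
$$

The $v_j$ and their adjoints are local and square summable on $\mathcal D_1$, and $\langle f_0,v_jf_0\rangle=0$.

### 3.5 Hermiticity and the drift

Let $f'\perp f$ and a unit vector $f_1$ belong to $\mathcal D_1$ and be supported in $O$. In (3), take $B=|f_1\rangle\langle f'|$, $\psi=f$ and $\psi'=f_1$. Omitting the labels $j$ and $\omega$, we have

$$
\begin{aligned}
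\langle f'|\hat v(f\chi)&=\langle f',vf\rangle\chi,\\
\langle f_1|\hat v(f_1\chi')&=\langle f_1,vf_1\rangle\chi'+\hat v\chi',\\
\langle f'|(G-1)(f\chi)&=\langle f',(u-1)f\rangle G\chi,\\
\langle f_1|(G-1)(f_1\chi')&=\langle f_1,(u-1)f_1\rangle G\chi'+(G-1)\chi' .
\end{aligned}
$$

The terms containing $f_1$ cancel between the two sides of (3). What remains is

$$
\begin{aligned}
\langle f'\chi',K(f\chi)\rangle={}&\langle f',Kf\rangle\langle\chi',\chi\rangle-\sum_j\langle f',v_jf\rangle\langle\hat v_j\chi',\chi\rangle\\
&+\int d\nu\,\langle f',(u_\omega-1)f\rangle\langle\chi',(G_\omega-1)\chi\rangle .
\end{aligned}\tag{11}
$$

Take one-particle states $\chi=g$ and $\chi'=g'\perp g$, and exchange the roles of Alice and Bob. The left side and the integral are unchanged, so

$$
\sum_j\langle f',v_jf\rangle\langle g',v_j^\dagger g\rangle=\sum_j\langle f',v_j^\dagger f\rangle\langle g',v_jg\rangle .\tag{12}
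$$

By Lemma 2, this holds for arbitrary supports.

Write $v_j=a_j+ia_j'$ with $a_j,a_j'$ symmetric. For finite-rank operators $T,T'$ built from $\mathcal D_1$, set

$$
S(T,T')=\sum_j\big[\mathrm{Tr}(a_jT)\,\mathrm{Tr}(a_j'T')-\mathrm{Tr}(a_j'T)\,\mathrm{Tr}(a_jT')\big].
$$

The operators $|f\rangle\langle f'|$ with $f'\perp f$ span the traceless ones. So, by (12), $S$ vanishes when both arguments are traceless. It also vanishes when either argument is $|f_0\rangle\langle f_0|$. Hence $S=0$.

In $\sum_j|\hat v_j\psi\rangle\langle\hat v_j\psi'|$, the matrix elements of the cross terms between $\hat a_j$ and $\hat a_j'$ are multiples of values of $S$, with one-body transition matrices as arguments. They vanish, and we can replace the $\hat v_j$ by the $\hat a_j$ and the $\hat a_j'$. From now on $a_j$ runs over both families, and (11) holds with $v_j=a_j$.

Let $k$ be the restriction of $K$ to $\mathcal D_1$, and define on $\mathcal D_N$

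$$
K^0=\hat k-\sum_j\sum_{i<i'}a_j^{(i)}a_j^{(i')}+\int d\nu\,\Big[G_\omega-1-\sum_i(u_\omega^{(i)}-1)\Big].
$$

The integrand is the sum of all products of two or more factors $u_\omega^{(i)}-1$, so the integral converges by the Cauchy–Schwarz inequality. The operator $K^0$ is local and satisfies (11). By Lemma 1, $K-K^0$ is a constant on each $\mathcal D_N$.

Define the local form $h$ by

$$
k=-ih-\tfrac12\sum_ja_j^2-\tfrac12\int d\nu\,(u_\omega-1)^\dagger(u_\omega-1).
$$

It is symmetric by (a). As a form on $\mathcal D_N$,

$$
K^0=-i\hat h-\tfrac12\sum_j\hat a_j^2+\int d\nu\,(G_\omega-1-\hat q_\omega).\tag{13}
$$

This shows that $K^0$ also satisfies (a). The constant $K-K^0$ is therefore imaginary and drops out of (2). Inserting (10) and (13) in (2) gives (4).

### 3.6 The converse

For $\rho$ supported in $O$ and $\sigma$ in $O'$, equation (4) gives

$$
\begin{aligned}
\mathcal L(\rho\otimes\sigma)={}&\mathcal L\rho\otimes\sigma+\rho\otimes\mathcal L\sigma-\sum_j[\hat a_j,\rho]\otimes[\hat a_j,\sigma]\\
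&+\int d\nu\,(G_\omega\rho G_\omega^\dagger-\rho)\otimes(G_\omega\sigma G_\omega^\dagger-\sigma).
\end{aligned}
$$

The sum and the integral converge in trace norm. In every term but the first, Alice's factor is traceless. This proves (3) when the local particle numbers agree. When they differ, both sides of (3) vanish, because (4) preserves the local numbers. The theorem is proved. ∎

## 4. The collapse mechanism. Preferred basis and amplification

Suppose that $\sum_kL_k^\dagger L_k$ is bounded for one particle, as in the GRW and CSL models. Then the $a_j$ are bounded and local, so they are multiplication operators. All the collapse operators in (4) commute with the positions. The preferred basis no longer has to be chosen.

For $s=1$, write $a_j=V_j(\mathbf x)$. By (4), the matrix element between the configurations $X=(\mathbf x_i)$ and $X'=(\mathbf x_i')$ is damped at the rate

$$
\Gamma(X,X')=\frac12\sum_j\Big(\sum_i\big[V_j(\mathbf x_i)-V_j(\mathbf x_i')\big]\Big)^2+\frac12\int d\nu\,\Big|\prod_iu_\omega(\mathbf x_i)-\prod_iu_\omega(\mathbf x_i')\Big|^2 .\tag{14}
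$$

For numbers of modulus one, $|\prod u_i-\prod u_i'|\le\sum|u_i-u_i'|$. Minkowski's inequality then gives

$$
\sqrt{\Gamma(X,X')}\ \le\ \sum_{i=1}^N\sqrt{\Gamma(\mathbf x_i,\mathbf x_i')} .\tag{15}
$$

Thus $N$ particles collapse at most $N^2$ times faster than one. The quadratic factor in Adler's estimate of the CSL rate [8,25] is the largest that no-signalling allows.

The case of equality singles out CSL. Assume that the one-particle rate $\Gamma_1=\Gamma(\mathbf x,\mathbf x')$ is continuous and vanishes at $\mathbf x=\mathbf x'$. The noise fields are then continuous in mean square, and (14) extends to coincident points. For two particles moved together from $\mathbf x$ to $\mathbf x'$, it gives

$$
\Gamma_2=4\Gamma_1-\frac12\int d\nu\,|u_\omega(\mathbf x)-u_\omega(\mathbf x')|^4 .\tag{16}
$$

So $\Gamma_2=4\Gamma_1$ for all $\mathbf x,\mathbf x'$ exactly when the Poisson part is trivial. In that case $\Gamma_1$ fixes the Gaussian part by polarization. For the GRW law

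$$
\Gamma_1=\lambda\big(1-e^{-|\mathbf x-\mathbf x'|^2/4r_C^2}\big),
$$

the result is the CSL master equation. Up to the one-body Hamiltonian, *CSL is the only non-signalling extension of this law to identical particles in which a pair collapses four times faster than one particle.*

Some condition on the amplification is needed here. Kicks $u=e^{i\mathbf k\cdot\mathbf x}$, with Gaussian $\mathbf k$ and total rate $\lambda$, give the same one-particle law but have $\Gamma\le2\lambda$ for every $N$.

## 5. The temperature of the noise

We return to unbounded operators and general $s$. Let $\Phi_t$ be the one-particle quantum dynamical semigroup. We assume that the finite-rank operators built from $\mathcal D_1$ are a core for its generator, so that (2) determines the evolution.

**Corollary.** *If the one-particle equation has a non-signalling extension to any number of identical particles, then $\Phi_t$ cannot lower the mean energy of any Gibbs state, at any temperature.*

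*Proof.* Let $\rho$ be a Hermitian element of the core. Changing its sign if necessary, take a unit eigenvector $\phi$ with eigenvalue $\kappa=\|\rho\|$, the operator norm. By (4),

$$
\langle\phi,(\mathcal L\rho)\phi\rangle=-\sum_j\langle a_j\phi,(\kappa-\rho)a_j\phi\rangle-\int d\nu\,\langle u_\omega^\dagger\phi,(\kappa-\rho)u_\omega^\dagger\phi\rangle\le0 .
$$

Hence $\|(1-\tau\mathcal L)\rho\|\ge\|\rho\|$ for $\tau>0$. The trace norm dominates the operator norm, so this extends to all Hermitian elements of the domain of the generator. From $\Phi_t=\lim_n(1-t\mathcal L/n)^{-n}$ we obtain

$$
\|\Phi_t\rho\|\le\|\rho\|\tag{17}
$$

for every Hermitian trace-class $\rho$.

Let $P$ be a projector of rank $r$. The dual map satisfies $0\le\Phi_t^*P\le1$. Applying (17) to finite-rank projectors gives $\mathrm{Tr}\,\Phi_t^*P\le r$. So $\mathrm{Tr}(P\,\Phi_t\rho)$ is at most the sum of the $r$ largest eigenvalues of the state $\rho$.

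For a Gibbs state, this means that the population of the $r$ lowest levels cannot grow, for any $r$. The mean energy therefore cannot decrease. ∎

A free particle has no normalizable Gibbs state, but the conclusion persists if $\Phi_t$ commutes with the translations $T_{\mathbf y}$. We have

$$
\int d^3y\;T_{\mathbf y}\rho\,T_{\mathbf y}^\dagger=(2\pi)^3\,w(\mathbf p),
$$

where $w$ is the momentum density, a matrix in the spin indices. Applying (17) to this integral over growing balls shows that $\operatorname{ess\,sup}\|w\|$ cannot increase.

Start with an unpolarized state whose momentum is uniform in a ball of radius $p_0$. No distribution with the same or a smaller maximum has less kinetic energy. The energy thus stays at least $3p_0^2/10m$ forever, however large $p_0$ is. A balance law

$$
\frac{d}{dt}\langle E\rangle=P-\gamma\langle E\rangle,\qquad\gamma>0,\tag{18}
$$

is therefore impossible.

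## 6. Remarks on experimental tests

The XENONnT bound $\lambda/r_C^2<3.0\times10^{-3}\ \mathrm{s^{-1}m^{-2}}$ excludes the GRW parameters for mass-proportional white-noise CSL [26]. This gives added importance to variants of the model, and the theorem bears on two of them.

### 6.1 Dissipative models

The models of [12,13] were designed to satisfy (18). In [13], the friction term acts on observables as

$$
-\frac{i\beta}{4}\int d^3x\,d^3y\ D(\mathbf x-\mathbf y)\,\big\{\nabla\!\cdot\!\mathbf J(\mathbf y),[\varrho(\mathbf x),\,\cdot\,]\big\},
$$

where $\varrho$ and $\mathbf J$ are the mass density and current. The authors found a two-body contribution to the evolution of the current, and neglected it as a first approximation.

For two particles at separation $\mathbf r$, an integration by parts gives the force $\frac{\beta m}{2}[\nabla\nabla D(0)\,\mathbf p_B+\nabla\nabla D(\mathbf r)\,\mathbf p_A]$ on Bob's particle, with symmetric ordering. For the CSL kernel, and with $\eta$ the friction rate, this is

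$$
-\eta\,\mathbf p_B-\eta\,e^{-r^2/4r_C^2}\Big(\mathbf p_A-\frac{\mathbf r\,(\mathbf r\cdot\mathbf p_A)}{2r_C^2}\Big).\tag{19}
$$

Alice's momentum acts instantly on Bob's particle, and within $r_C$ it does so as strongly as the friction itself. Section 5 shows that no other choice of the many-particle terms, subject to our assumptions, can remove the signal and keep (18).

### 6.2 Nonlinear functions of the density

By (14), a particle that occupies the same point in $X$ and $X'$ drops out of the collapse rate. In the models of [15,16] it does not, as noted in [16], so they also violate (3).

### 6.3 The range of the signal

The signal in (19) is extremely small at distances much larger than $r_C$, and we do not claim that it is observable. One might therefore impose (3) only when Alice's particles are farther than some distance $R$ from Bob's region. For analytic models this weakening makes no difference.

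Suppose that $\mathcal L$ acts on the kernel $\rho(X,X')$ as a differential operator of finite order, with coefficients that are real analytic on $\mathbb R^{6N}$. This is the case for CSL and for the model of [13]. Such an operator preserves the local particle numbers.

Trace over Alice's coordinates $Z$ and move all derivatives off $\chi'$. Condition (3) then says that a differential operator in $(X,X',Z)$ with analytic coefficients vanishes. If it vanishes for $Z$ far from $X$ and $X'$, it vanishes everywhere. For these models, no-signalling beyond a single distance, however large, already implies (4).

## 7. Outlook

Gisin's argument fixes the form of the collapse equation. Applied to spatial regions and identical particles, the same principle also fixes the form of the collapse operators, bounds the amplification, and excludes cooling.

The result has definite limits. It concerns one species at a time, and it does not determine contact terms, which vanish on $\mathcal D_N$. It assumes conservation of particle number, and particle loss can give a causal dissipative evolution [27]. It also assumes Markovian dynamics, so coloured noise [28] is not covered.

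Within these regularity assumptions, a completely positive collapse theory with a finite noise temperature must have memory, change the number of particles, or allow instantaneous influences. A noise field with its own dynamics and a finite propagation speed is the natural candidate for the first option.
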